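# Suppression of Tunneling and Strong Localization beyond Mean Field in Bose Gases with Spatially Inhomogeneous Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In mean-field theory, a condensate collects where its repulsive interactions are switched off, and its density elsewhere saturates as the atom number $N$ grows. We prove both effects for the exact $N$-body ground state, at any fixed interaction strength, in one, two and three dimensions. For a step-like coupling in one dimension we also determine the density profile at the interface, the rate at which the chemical potential reaches its cutoff, and the populations of competing wells. The number of atoms that cross the interface grows as $N^{1/4}$. At strong coupling, the saturated density can exceed the mean-field value by an arbitrarily large factor.

---

Most of what is known about trapped Bose-Einstein condensates comes from the Gross-Pitaevskii (GP) equation, which can be derived from the many-body problem in suitable scaling limits [1]. Its nonlinear coefficient can be tuned by magnetic or optical Feshbach resonances [2], and can thus be made to depend on position.

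Pérez-García [3] found, from a solvable example and simulations, that the GP ground state localizes where this coefficient vanishes, and that the density in the repulsive region stops growing with $N$. Pérez-García and Pardo [4] then proved, for confining potentials, that the chemical potential has a cutoff at which the solution diverges. On bounded domains the same equation is the degenerate logistic equation. For it, blow-up in the free region and stabilization outside are theorems [5], and later work treats irregular free regions [6] and sharp profiles [7].

All these results are of mean-field type. The effect, however, concerns $N\to\infty$ at *fixed* interaction, and a region that holds only finitely many atoms. Derivations of the GP equation weaken the interaction as $N$ grows, so they do not apply. The many-body studies of inhomogeneous couplings closest to ours are numerical [8,9], and Ref. [9] reports clear departures from mean-field theory. We know of no earlier proof that the effect exists in the many-body system.

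In this paper we give such a proof. The main result is a pointwise bound on the exact density that is independent of $N$ and allows hard cores. In one dimension we complement it with a lower bound, and the two bounds agree near the interface.

***The model and its mean-field limit.-*** Let $\Omega\subset\mathbb R^d$ be a domain, $d\le3$, and let $V\ge0$ be locally bounded on $\mathbb R^d$. Assume that $\Omega$ is bounded or that $V\to\infty$ at infinity. With Dirichlet conditions, consider

$$H_N=\sum_{i=1}^N h_i+\sum_{i<j}W(x_i,x_j),\qquad h=-\tfrac12\Delta+V. \tag{1}$$

For $d=1$ we take $W=g(x)\delta(x-y)$ with $g\geq 0$ bounded and measurable. For $d=2,3$, $W$ is any symmetric measurable function with values in $[0,\infty]$. Nothing in the model is scaled with $N$.

Let $\mathcal E_N$ be the quadratic form of $H_N$ and $E_N$ its minimum on normalized functions. The minimum is the same with or without Bose symmetry, because taking the root mean square over permutations does not raise the energy. We denote by $\Psi\ge0$ a normalized symmetric minimizer and by $\rho_N$ its density, with $\int\rho_N=N$. The chemical potential is $\mu_N=E_N-E_{N-1}$, with $E_0=0$.

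The *free region* is a nonempty open set $G\subset\Omega$ such that $W(x,y)=0$ whenever $x\in G$. Let $\lambda_c$ be the lowest Dirichlet eigenvalue of $h$ on $G$. Adding an atom in the corresponding eigenfunction costs exactly $\lambda_c$, so

$$\mu_N\le\lambda_c\quad\text{for all }N. \tag{2}$$

The mean-field counterpart of (1) is $\lambda\phi=h\phi+g\phi^3$. If $g\ge g_0$ on the ball $B_R(x_0)$, the Keller-Osserman estimate [10] gives

$$\phi(x_0)^2\le C(\lambda+R^{-2})/g_0 . \tag{3}$$

Since $\lambda\le\lambda_c$, this is the mean-field saturation. Its proof applies the maximum principle to a closed equation, and $\rho_N$ obeys no such equation.

***A simple example.-*** Take the box of Ref. [3]: $\Omega=(-L,L)$, $V=0$, and $g=g_0$ for $|x|<a$, $g=0$ otherwise. Then $\lambda_c=\pi^2/[2(L-a)^2]$. Put

$$\ell=\left[\frac{(L-a)^3}{\pi^2g_0N}\right]^{1/4}.$$

Theorem 3 below shows that, for every fixed $g_0>0$, the exact ground state satisfies

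$$\lambda_c-\mu_N\sim\frac{\pi^2\ell}{(L-a)^3},\qquad \int_{-a}^a\rho_N\sim\frac{2}{g_0\ell}\qquad(N\to\infty).$$

Just inside the barrier the density is asymptotic to $1/[g_0(a-|x|+\ell)^2]$, the profile obtained from $\phi''=2g_0\phi^3$. At each fixed point of the barrier it stays between two positive constants.

Deep inside the barrier mean-field theory can fail. If $L<3a$, which includes the values $L=2$, $a=1$ of Ref. [3], a fixed central interval keeps a population bounded below independently of $g_0$. By (3), its GP population is $O(1/g_0)$.

***Rigorous results.-*** For $d=1$, call a ball $B$ *repulsive* if $g\ge g_0>0$ on $B\cap\Omega$. For $d=2,3$, call it repulsive if $W(x,y)\ge w$ for all $x,y\in B\cap\Omega$ with $|x-y|\le r$, where $r>0$ and $0<w\le\infty$. Given a length $\xi$, decrease $r$ if necessary so that $r\le\xi$. Define the effective coupling $\gamma$ by

$$\frac1\gamma=\begin{cases}1/g_0+\xi,&d=1,\\ 1/(wr^2)+\ln(2\xi/r),&d=2,\\ 1/(wr^3)+1/r,&d=3.\end{cases} \tag{4}$$

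**Theorem 1 (saturation).** *Let $B_R(x_0)$ be repulsive, and let $0<\xi\le R$ satisfy $\mu_N\xi^2\le1$. Then, with an absolute constant $C$,*

$$\rho_N(x)\le\frac{C}{\gamma\,\xi^2}\qquad\text{for a.e. }x\in B_{\xi/8}(x_0). \tag{5}$$

*By (2), the choice $\xi=\min(R,\lambda_c^{-1/2})$ is allowed for every $N$.*

In three dimensions $\gamma$ is comparable to the scattering length of the soft sphere of height $w$ and radius $r$, and equals it for hard spheres. Thus (5) has the same form as (3).

**Theorem 2 (localization).** *Suppose that $G$ has Lipschitz boundary and that almost every point of $\Omega\setminus G$ is the center of a repulsive ball. Let $\Gamma_N$ be the one-body density matrix, normalized to trace one, and let $P$ project onto the Dirichlet ground states of $h$ on $G$. Then $\operatorname{tr}P\Gamma_N\to1$ and $\operatorname{tr}h\Gamma_N\to\lambda_c$.*

If $\lambda_c$ is simple, this is complete condensation into a state supported in $\overline G$. Both theorems cover the harmonic trap with $g=(1-0.001x^2)_+$ simulated in Ref. [3].

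For the sharp results let $d=1$. Let $G$ be a finite union of intervals with disjoint closures, and let $g=g_0$ on $D=\Omega\setminus\overline G\ne\emptyset$. The *wells* $G_j$ are those components of $G$ whose lowest eigenvalue equals $\lambda_c$. Their positive normalized ground states are $\psi_j$. An *interface* of $G_j$ is an endpoint $e$ lying in $\Omega$, and we write $\sigma_e=|\psi_j'(e)|>0$. Summing over the interfaces of $G_j$, set

$$S_j=\sum_{e}\sigma_e^{3/2},\quad S=\Big(\sum_jS_j^4\Big)^{1/4},\quad p_j=\frac{S_j^4}{S^4},\quad \ell_e=(g_0Np_j\sigma_e^2)^{-1/4}.$$

**Theorem 3 (tunneling law).** *For every fixed $g_0>0$ the following hold as $N\to\infty$.*

*(a) The fraction of atoms in $G_j$ tends to $p_j$, and*

$$\mu_N=\lambda_c-\big(\tfrac12S+o(1)\big)(g_0N)^{-1/4}.$$

*(b) There are $b,C>0$ such that, uniformly over $x\in D$ within distance $b$ of an interface $e$,*

$$\Big|\,g_0\,(|x-e|+\ell_e)^2\rho_N(x)-1\Big|\le C|x-e|^{1/2}+o(1). \tag{6}$$

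*(c) At each point $x$ of a component of $D$ adjacent to a well, $0<\liminf\rho_N(x)\le\limsup\rho_N(x)<\infty$.*

*(d) Let $J$ be a bounded interval with $\overline J\subset D$ on which the lowest Dirichlet eigenvalue of $h$ is less than $\lambda_c$. Then $\liminf\int_J\rho_N\ge c>0$, with $c$ independent of $g_0$.*

Integrating (6) shows that $(1+o(1))/(g_0\ell_e)$ atoms lie in the layer beyond $e$. Part (d) shows that the term $\xi$ in the first line of (4) cannot be dropped.

***Removing one atom.-*** Our substitute for the GP equation is the Schrödinger inequality of M. and T. Hoffmann-Ostenhof [11], with the kinetic and interaction terms retained and a weight inserted.

Extend $\Psi$ by zero and write it as $\Psi(x,X)$, where $X=(x_2,\dots,x_N)$. Let $F(X)>0$ be bounded and Lipschitz, with $|\nabla F|^2\le2\kappa F^2$, and put $\mu=\mu_N+\kappa$. Define

$$\rho=N\!\int\! F^2\Psi^2dX,\qquad \tau=N\!\int\! F^2|\nabla_x\Psi|^2dX,\qquad I=N\!\int\! F^2\sum_{j\ge2}W(x,x_j)\Psi^2dX,$$

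$$\varepsilon(x)=N\mathcal E_{N-1}\big(F\Psi(x,\cdot)\big)-E_{N-1}\rho(x)\ \ge0 .$$

The function $u=\sqrt\rho$ lies in the form domain of $h$, and $|\nabla u|^2\le\tau$ by the Cauchy-Schwarz inequality. Theorems 1 and 2 use only $F=1$, for which $\rho=\rho_N$ and $\mu=\mu_N$.

**Lemma 1.** *The distribution $\Delta\rho$ is an integrable function on $\mathbb R^d$ with integral zero, and*

$$\tfrac14\Delta\rho\ \ge\ \tfrac12\tau+I+\varepsilon+(V-\mu)\rho . \tag{7}$$

*Proof.* Test the equation $H_N\Psi=E_N\Psi$ with $\zeta(x)F^2\Psi$, where $\zeta$ is bounded and Lipschitz. Use

$$\nabla_X\Psi\cdot\nabla_X(F^2\Psi)=|\nabla_X(F\Psi)|^2-|\nabla F|^2\Psi^2 . \tag{8}$$

The result is

$$-\tfrac14\int\nabla\zeta\cdot\nabla\rho=\int\zeta\Big[\tfrac12\tau+I+\varepsilon+(V-\mu_N)\rho-\tfrac N2\int|\nabla F|^2\Psi^2dX\Big].$$

Every term in the bracket is integrable, and the subtracted term is at most $\kappa\rho$. The choice $\zeta=1$ shows that the integral vanishes. ∎

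***Saturation and localization.-*** We next show that $\frac12\tau+I$ is quadratic in the local population. This is a local exclusion bound in the spirit of Ref. [12] and of the cell method described in Ref. [1].

**Lemma 2.** *Let $Q$ be a cube of side $t\in[\xi/2,\xi]$ contained in a repulsive ball. For any normalized symmetric wave function of finite energy with $m=\int_Q\rho\ge2$,*

$$\int_Q(\tfrac12\tau+I)\ge c\,\gamma\,m^2/\xi^d .$$

*Proof.* The values of $W$ outside $\Omega$ play no role, so we may assume its lower bound on the whole ball. Let $q\subset Q$ be a cube of side $\delta$, with $\delta\ge r/2$ if $d\ge2$. We claim that, for $y\in q$ and $f\in H^1(q)$,

$$T:=\int_q\Big[\tfrac12|\nabla f|^2+W(x,y)f^2\Big]dx\ \ge\ c\gamma\delta^{-d}\int_qf^2 . \tag{9}$$

For $d=1$ this follows from $\int_qf^2\le2\delta f(y)^2+2\delta^2\int_qf'^2$.

For $d\ge2$, the set $A=q\cap B_r(y)$ has measure at least $(r/2)^d$. The mean $\bar f$ of $f$ over $q$ satisfies

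$$|\bar f|\le|A|^{-1/2}\|f\|_{L^2(A)}+|A|^{-1/p}\|f-\bar f\|_{L^p(q)} .$$

For $d=3$ use $\|f-\bar f\|_6\le C\|\nabla f\|_2$. For $d=2$ use $\|f-\bar f\|_p\le C\sqrt p\,\delta^{2/p}\|\nabla f\|_2$ (Lemmas 7.12 and 7.16 of Ref. [13]) with $p=2+\ln(2\xi/r)$. In both cases $\bar f^2\le CT/\gamma$. Poincaré's inequality gives $\int_qf^2\le\delta^d\bar f^2+C\delta^2T$, and $\delta^2\le C\delta^d/\gamma$. This proves (9).

Let $n_q$ be the number of atoms in $q$. Apply (9) to $\Psi(\cdot,X)$ whenever $X$ has a point in $q$. By symmetry,

$$\int_q(\tfrac12\tau+I)\ge c\gamma\delta^{-d}\langle n_q\mathbf 1_{n_q\ge2}\rangle\ge c\gamma\delta^{-d}(\langle n_q\rangle-1).$$

Put $k=\lfloor(m/2)^{1/d}\rfloor$. If $d=1$ or $t/k\ge r/2$, divide $Q$ into $k^d$ equal cubes and sum. This gives $c\gamma(k/t)^d(m-k^d)$, which suffices because $2^{-d-1}m\le k^d\le m/2$.

Otherwise $k_0=\lceil2t/r\rceil\le k$. Divide $Q$ into $k_0^d$ equal cubes, each of diameter less than $r$. Then

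$$\int_QI\ge w\sum_q\langle n_q(n_q-1)\rangle\ge w\Big(\frac{m^2}{k_0^d}-m\Big)\ge\frac{wm^2}{2k_0^d}.$$

This suffices because $k_0\le3\xi/r$ and $wr^d\ge\gamma$. ∎

*Proof of Theorem 1.* We test (7) with cutoffs, as Lewin and Nam do with the nonlocal GP equation [14]. Let $Q_t$ be the cube of side $t$ centered at $x_0$, and let $m(t)=\int_{Q_t}\rho$. For $\xi/2\le t<t'\le\xi$, take a smooth cutoff equal to one on $Q_t$ and supported in $Q_{t'}$. Since $\mu\le\xi^{-2}$, (7) yields

$$\int_{Q_t}(\tfrac12\tau+I)\le C(t'-t)^{-2}m(t').$$

By Lemma 2,

$$m(t)^2\le C\gamma^{-1}\xi^d(t'-t)^{-2}m(t').$$

This also holds when $m(t)<2$, because $\xi^{d-2}/\gamma\ge\ln2$.

With $t_i=\xi(1-2^{-i-1})$ we get $m(t_i)^2\le4^iM\,m(t_{i+1})$, where $M=C\xi^{d-2}/\gamma$. As $m(t_i)\le N$ for all $i$, iteration gives

$$m(\xi/2)\le\prod_{i\ge0}(4^iM)^{2^{-i-1}}=4M .$$

Finally, (7) implies $\Delta\rho\ge-4\xi^{-2}\rho$, so $e^{2s/\xi}\rho(x)$ is subharmonic in $(x,s)\in\mathbb R^{d+1}$. The mean value inequality on balls of radius $\xi/8$ gives $\rho\le C\xi^{-d}m(\xi/2)$ on $B_{\xi/8}(x_0)$. ∎

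*Proof of Theorem 2.* By (2), $\operatorname{tr}h\Gamma_N\le E_N/N\le\lambda_c$. Since $h$ has compact resolvent, the $\Gamma_N$ are precompact in trace norm, and every limit point $\Gamma$ has $\operatorname{tr}h\Gamma\le\lambda_c$.

By Theorem 1 the density of $\Gamma$ vanishes almost everywhere outside $G$. Its eigenfunctions with nonzero eigenvalue therefore lie in $H_0^1(G)$, where $h\ge\lambda_c$. Hence $\Gamma=P\Gamma P$ and $\operatorname{tr}h\Gamma=\lambda_c$. Both claims follow, the second by lower semicontinuity. ∎

Write $\varepsilon_N$ for $\varepsilon$ when $F=1$. Integrating (7) now gives a bound needed later:

$$\int\varepsilon_N\le N(\mu_N-\operatorname{tr}h\Gamma_N)=o(N). \tag{10}$$

***Upper bound at an interface.-*** From now on we work in the setting of Theorem 3. For parts (a)-(c) we rescale lengths so that $g_0=1$.

The interaction is the divergence of a bounded vector field, since $g(x_i)\delta(x_i-x_j)=\partial_{x_j}[g(x_i)\mathbf 1_{x_j>x_i}]$. The Harnack and Hölder estimates for elliptic equations in divergence form with bounded coefficients (Theorems 8.20 and 8.22 of Ref. [13]) show that $\Psi$ is continuous and strictly positive in $\Omega^N$. Thus $u$ is positive and $C^1$ in $\Omega$. By (7) and $\tau\ge u'^2$,

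$$(h-\mu)u\le0 . \tag{11}$$

The lower bound will require an upper bound on the density *conditioned* on an atom being in a well. To obtain it, fix a Lipschitz function $0\le\chi\le1$ with compact support in $G$, and take

$$F^2=\frac{\sqrt N+\sum_{j\ge2}\chi(x_j)^2}{\sqrt N+Z},\qquad Z=\int\chi^2\rho_N . \tag{12}$$

The choice $\chi=0$ gives $\rho=\rho_N$. In general $|\nabla F|^2\le\|\chi'\|_\infty^2N^{-1/2}F^2$, so $\mu=\mu_N+O(N^{-1/2})$. Also $N-1\le\int\rho\le N$.

For $x\in D$ the sum in (12) can be extended to all $N$ atoms. Hence on $D$ the functions $\rho,\tau,I$ are those of a normalized symmetric wave function, and the proof of Theorem 1 applies. For large $N$, it bounds $\rho$ on compact subsets of $D$ by constants independent of $\chi$.

By Lemma 1, $\langle u,hu\rangle\le\mu\|u\|^2$. So every subsequence has a further subsequence along which $u/\sqrt N$ converges in $L^2$ and uniformly. The limit is normalized, vanishes on $D$ and has energy at most $\lambda_c$. Therefore

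$$u/\sqrt N\to\sum_j\sqrt{m_j}\,\psi_j,\qquad\sum_jm_j=1 . \tag{13}$$

Place an interface $e$ of $G_j$ at $x=0$, with $D$ on its right.

**Lemma 3.** *Along a subsequence satisfying (13), fix $\bar m>m_j$. Put $\ell=(N\bar m\sigma_e^2)^{-1/4}$ and $z=x+\ell$. For large $N$,*

$$\rho(x)\le(1+C\sqrt z)\,z^{-2},\qquad0\le x\le b. \tag{14}$$

*The constants $b,C>0$ do not depend on $\chi$, $\bar m$ or the subsequence.*

*Proof. Step 1: a boundary condition.* By (11), for small $t>0$,

$$-u'(0)\le\frac{u(-t)-u(0)}t+Ct\sup_{[-t,0]}u .$$

Divide by $\sqrt N$, let $N\to\infty$ and then $t\to0$. This gives $\limsup[-u'(0)/\sqrt N]\le\sqrt{m_j}\,\sigma_e$. Hence $-u'(0)\le\ell^{-2}$ for large $N$, and

$$-\rho'(0)\le2u(0)\ell^{-2}\le\big(\rho(0)+\ell^{-2}\big)/\ell . \tag{15}$$

*Step 2: a linear bound on the interaction.* Let $q\subset D$ be an interval of length $\delta$, and let $0<\theta<1$ and $M>0$. For $y\in q$ we have $f(x)^2\le f(y)^2/(1-\theta)+(f(x)-f(y))^2/\theta$. Integrating over $x\in q$ gives

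$$f(y)^2\ge\frac{1-\theta}\delta\int_qf^2-\frac\delta\theta\int_qf'^2 .$$

Apply this to $f=F\Psi(\cdot,X)$. If $X$ has $n-1\geq1$ points in $q$, sum over these points $y$ with weight $\min(1,M/(n-1))$. Integrate over $X$, use symmetry, and note that $n\min(n-1,M)\ge Mn-(M+1)^2/4$ for all $n\ge0$. We obtain

$$\int_q\Big(I+\frac{M\delta}\theta\tau\Big)\ge\frac{1-\theta}\delta\Big(M\int_q\rho-\frac{(M+1)^2}4\Big). \tag{16}$$

Take $b$ small, with $(0,3b]\subset D$, and $N$ so large that $\ell<b$. Partition $[0,b]$ into intervals whose lengths $\delta$ are comparable to $z^{3/2}$. On each, choose $\theta=\sqrt z$ and $M=2\delta/z^2$, with $z$ evaluated at the left endpoint. Then $M\delta/\theta$, $1/M$ and $\delta/z$ are all $O(\sqrt z)$.

A function $\zeta>0$ with $|\zeta'|\le4\zeta/z$ varies by a factor $1+O(\sqrt z)$ on each interval. Multiplying (16) by $\min_q\zeta$ and summing therefore gives

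$$\int_0^b\zeta\,(I+C_1\sqrt z\,\tau)\ge\int_0^b\zeta\Big[(2-C_1\sqrt z)\frac\rho{z^2}-\frac{1+C_1\sqrt z}{z^4}\Big].$$

Put $A=\frac12-C_1\sqrt z$, which is positive for small $b$. Combine the last inequality with (7) and with $\tau\ge u'^2\ge-\rho'/z-\rho/z^2$. Absorbing $\mu\rho$ into the error, we find

$$0\le\int_0^b\zeta\Big[\frac{\rho''}4+A\Big(\frac{\rho'}z+\frac\rho{z^2}\Big)-(2-C_2\sqrt z)\frac\rho{z^2}+\frac{1+C_1\sqrt z}{z^4}\Big]. \tag{17}$$

*Step 3: the test function.* For $0\le x_0<b$ and $z_0=x_0+\ell$, take

$$\zeta=\min\big(z^4/z_0^3,\ z_0^2/z\big)\exp\big(K|\sqrt z-\sqrt{z_0}|\big),\qquad K\sqrt{2b}\le1 .$$

The function $\nu=z\zeta'/\zeta$ equals $4-K\sqrt z/2$ for $x<x_0$ and $-1+K\sqrt z/2$ for $x>x_0$. Integrate (17) by parts. Away from $x_0$, the coefficient of $\zeta\rho/z^2$ is at most

$$\tfrac14(\nu-4)(\nu+1)+\tfrac14z\nu'+C_3\sqrt z\ \le\ (C_3-K/2)\sqrt z,$$

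where $C_3$ does not depend on $K$. Fix $K=2C_3$ and then $b$. This term can now be discarded, and four contributions remain.

- The last term of (17) contributes at most $(1+C\sqrt{z_0})\big[(z_0-\ell)/z_0^3+1/(4z_0^2)\big]$.
- The boundary terms at $b$ are at most $Cz_0^2$. Indeed, $\rho\le C$ and $\rho''\ge-C$ on $[b,2b]$, which also gives $\rho'(b)\le C$.
- By (15), the boundary terms at $0$ are at most $\frac{\zeta(0)}{4\ell}\big[\ell^{-2}+(\nu(0)-1+C\sqrt\ell)\rho(0)\big]$.
- If $x_0>0$, the jump of $\zeta'$ contributes $-\frac14(5-K\sqrt{z_0})\rho(x_0)$.

For $x_0=0$ these give $(\frac12-C\sqrt\ell)\rho(0)\le\frac12(1+C\sqrt\ell)\ell^{-2}$, which is (14) at the origin. For $x_0>0$, the boundary terms at $0$ are then at most $(1+C\sqrt{z_0})\ell/z_0^3$. Adding the four contributions gives

$$\tfrac14(5-K\sqrt{z_0})\rho(x_0)\le\tfrac54(1+C\sqrt{z_0})z_0^{-2}.\qquad∎$$

***Chemical potential and populations.-*** We prove Theorem 3(a). Let $\mathcal B$ be the bilinear form of $h-\lambda_c$. For $v$ in the form domain, integration by parts on $G_j$ gives

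$$\mathcal B(v,\psi_j)=-\tfrac12\sum_e\sigma_ev(e). \tag{18}$$

First let $\chi=0$. The trial state $f\otimes\Psi$ shows that

$$\mu_{N+1}\|f\|^2\le\langle f,(h+g\rho_N)f\rangle .$$

Take $f=\psi_j+\sum_ev_e$. In the coordinates of Lemma 3, $v_e$ equals $\sigma_e\ell$ for $x<0$ and $\sigma_e\ell^2/z$ for $x>0$, times a fixed cutoff equal to one near $e$. Then $\|f\|\to1$ and $2\mathcal B(v_e,\psi_j)=-\sigma_e^2\ell$. By (14),

$$\mathcal B(v_e,v_e)+\int g\rho_Nv_e^2\le\tfrac32\sigma_e^2\ell^4\int_\ell^\infty\frac{dz}{z^4}+o(\ell)=\tfrac12\sigma_e^2\ell+o(\ell).$$

Summing over $e$ gives $\lambda_c-\mu_{N+1}\ge(\frac12+o(1))S_j(N\bar m)^{-1/4}$. Some $j$ has $m_j\le p_j$, and for it we let $\bar m\downarrow p_j$. Since the initial subsequence was arbitrary,

$$\liminf N^{1/4}(\lambda_c-\mu_N)\ge S/2 . \tag{19}$$

Now let $\chi$ be arbitrary. Testing (11) with $\psi_j$ and using (18) gives

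$$(\lambda_c-\mu)\int u\psi_j\le\tfrac12\sum_e\sigma_eu(e).$$

Insert (13) and (14), recall that $\mu-\mu_N=O(N^{-1/2})$, and let $\bar m\downarrow m_j$. For each $j$ with $m_j>0$ we get, along the subsequence,

$$\limsup N^{1/4}(\lambda_c-\mu_N)\le\tfrac12S_jm_j^{-1/4}. \tag{20}$$

Comparison with (19) gives $m_j\le p_j$ for all $j$. Both families sum to one, so $m_j=p_j$. Now (13), (19) and (20) prove (a).

It follows that, for every $\chi$, Lemma 3 holds along the full sequence with any $\bar m>p_j$. Taking $\chi=0$ and $\bar m\downarrow p_j$ gives the upper bound in (6).

***Lower bound at an interface.-*** The reverse estimate uses the positivity of $\Psi$, through Picone's inequality and a logarithmic test function of the kind used by Moser [15]. Write $u_N=\sqrt{\rho_N}$. Let $\rho(s|y)$ be the density of the normalized $(N-1)$-body state proportional to $\Psi(y,\cdot)$.

**Lemma 4.** *For almost every $y\in\Omega$ the following holds. Let $x>y$ lie in $\Omega$, and let $f\in W^{2,\infty}(y,\infty)$ be positive on $[y,x]$ and vanish beyond some point of $\Omega$. Put $\eta(s)=\int_y^{\min(s,x)}f^{-2}$. Then*

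$$\frac12\ln\frac{u_N(y)f(x)}{u_N(x)f(y)}\le\int_y^\infty\eta f\Big[-\frac{f''}2+\Big(V-\mu_N+\frac{\varepsilon_N(y)}{\rho_N(y)}+g\rho(s|y)\Big)f\Big]ds. \tag{21}$$

*Proof.* Set $\eta=0$ for $s<y$. Let $\Theta(X)$ be a bounded, normalized $H^1$ function with compact support in $\Omega^{N-1}$, and let $\rho_\Theta$ be its density. Put $\Phi=f(s)\Theta(X)$.

Test the Schrödinger equation with $\eta\Phi^2/\Psi$, and use Picone's inequality $\nabla\Psi\cdot\nabla(\Phi^2/\Psi)\le|\nabla\Phi|^2$. Since $\eta'f^2$ is the indicator function of $(y,x)$,

$$0\le\frac12\int\Theta^2\ln\frac{\Psi(x,X)}{\Psi(y,X)}dX+\int\eta\Big[\frac{f'^2}2+\big(V+g\rho_\Theta+\mathcal E_{N-1}(\Theta)-E_N\big)f^2\Big]ds .$$

For almost every $y$, there are nonnegative $\theta_k\in C_c^\infty$ converging to $\Psi(y,\cdot)$ in form norm. The functions $\Theta_k=\min(\theta_k,\Psi(y,\cdot))$ have the same limit. Take $\Theta=\Theta_k/\|\Theta_k\|$.

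By Jensen's inequality, the integral over $X$ is at most $\ln(\|\Psi(x,\cdot)\|/\|\Theta_k\|)$, which tends to $\ln(u_N(x)/u_N(y))$. Also $\rho_\Theta\to\rho(\cdot|y)$ in $L^1$, and $\mathcal E_{N-1}(\Theta)-E_N\to\varepsilon_N(y)/\rho_N(y)-\mu_N$. It remains to substitute $\int\eta f'^2=-\ln(f(x)/f(y))-\int\eta ff''$. ∎

We now finish parts (b) and (c). Fix $\bar m>p_j$, and keep the coordinates and the length $\ell$ of Lemma 3. Fix $b'\ge b$ with $(0,b']\subset D$. Let $\omega$ be a smooth cutoff that equals one on $[0,b']$ and vanishes beyond some point of the same component of $D$. For $0\le x\le b'$ put $z=s+\ell$ and $z_0=x+\ell$, and take

$$f(s)=\ell-s\quad(s\le0),\qquad f(s)=\ell^2\omega(s)/z\quad(s\ge0).$$

This function is $C^1$, and $f''/2=f/z^2$ on $(0,b')$.

Fix a small $t>0$ and a nonzero $\chi$ supported in $[-t,-t/2]$. Average (21) over $y$ with the probability density $\chi^2\rho_N/Z$. By (13), $Z$ is of order $N$. Hence the average of $\varepsilon_N/\rho_N$ is $o(1)$, by (10). By symmetry of $\Psi$ and (12), the average of $\rho(s|y)$ is

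$$\frac NZ\int\sum_{j\ge2}\chi(x_j)^2\,\Psi(s,X)^2dX\ \le\ \Big(1+\frac{\sqrt N}Z\Big)\rho(s).$$

Here $\rho$ is the weighted density, to which Lemma 3 applies.

Direct integration gives $\eta f^2\le\ell+t$ on $[y,0]$, and $\eta\le\min(z,z_0)^3/\ell^4$ for $s\ge0$. For $s\ge0$, changing $y$ changes $\eta$ only by a factor $1+O(\ell/t)$. For large $N$, both $\ell/t$ and $\sqrt N/Z$ are smaller than $\sqrt\ell\le\sqrt z$.

We split the averaged right side of (21) into three ranges.

- On $s<0$ we have $f''=g=0$, and the contribution is at most $Ct(t+\ell)$.
- On $s>b$ the density $\rho$ is bounded on the support of $f$, and $f,f''=O(\ell^2)$. The contribution is at most $Cz_0^3$.
- On $0<s<b$ the term $-f''/2$ cancels the leading term of (14). The contribution is at most
$$C\int_\ell^\infty\min(z,z_0)^3z^{-7/2}dz\le C\sqrt{z_0}.$$

For the left side, (13) gives, uniformly on the support of $\chi$,

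$$u_N(y)/f(y)=\big(1+O(t)+o(1)\big)\sqrt{p_j/\bar m}\ \ell^{-2}.$$

Since $f(x)=\ell^2/z_0$, we conclude that

$$(x+\ell)\,u_N(x)\ge\sqrt{p_j/\bar m}\,\exp\big(-C\sqrt{x+\ell}-Ct-o(1)\big)$$

uniformly on $[0,b']$. The constant $C$ depends on $b'$ but not on $t$ or $\bar m$.

Take $b'=b$, let $N\to\infty$, and then let $t\downarrow0$ and $\bar m\downarrow p_j$. This gives the lower bound in (6). A general $b'$, together with Theorem 1, gives (c).

***Strong coupling.-*** For part (d) we return to the original units. Choose a normalized $f\in C_c^\infty(J)$ with $\langle f,hf\rangle=\lambda_c-\beta$, where $\beta>0$. Choose a Lipschitz function $0\le\omega\le1$ that vanishes on the support of $f$ and equals one outside $J$. Neither choice involves $g_0$.

Put $m=\int_J\rho_N$ and $Y=\min_i\omega(x_i)$. The function $Y$ equals one unless some atom lies in $J$, an event of probability at most $m$. Hence $\|Y\Psi\|^2\ge1-m$, and the identity used in (8) gives

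$$\mathcal E_N(Y\Psi)-E_N\|Y\Psi\|^2=\tfrac12\int|\nabla Y|^2\Psi^2\le\tfrac12\|\omega'\|_\infty^2\,m .$$

In the trial state $f\otimes Y\Psi$, the added atom does not interact with the others. So, whenever $m<1$,

$$\mu_{N+1}\le\lambda_c-\beta+\frac{\|\omega'\|_\infty^2\,m}{2(1-m)} .$$

By (a), $\mu_{N+1}\to\lambda_c$. Therefore $\liminf m\ge2\beta/(2\beta+\|\omega'\|_\infty^2)$, which completes the proof of Theorem 3. ∎

***Conclusions and discussion.-*** The localization and the limited tunneling described in Ref. [3] are properties of the exact many-body ground state. They require neither weak coupling nor diluteness. In three dimensions the ceiling on the density depends on the scattering length as it does in GP theory, even for hard spheres.

In one dimension the results also show where the mean-field description can be trusted. It becomes exact in the dense layer next to an interface, at every coupling, and this layer fixes the chemical potential and the populations of the wells. Farther inside the barrier, it can underestimate the density by a factor proportional to $g_0$.

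Several questions remain open. We have bounded $\rho_N(x)$ above and below at fixed points of a one-dimensional barrier, but have not proved that it converges there. The sharp law (6) covers only step-like couplings, and we have no lower bound in two or three dimensions. We also make no claim about phase coherence between degenerate wells.

---

[1] E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation* (Birkhäuser, 2005).

[2] S. Inouye et al., Nature **392**, 151 (1998); M. Theis et al., Phys. Rev. Lett. **93**, 123001 (2004).

[3] V. M. Pérez-García, arXiv:nlin/0612028.

[4] V. M. Pérez-García and R. Pardo, Physica D **238**, 1352 (2009); arXiv:0804.2730.

[5] J. García-Melián, R. Gómez-Reñasco, J. López-Gómez, and J. C. Sabina de Lis, Arch. Rational Mech. Anal. **145**, 261 (1998); Y. Du and Q. Huang, SIAM J. Math. Anal. **31**, 1 (1999).

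[6] D. Daners and J. López-Gómez, Adv. Nonlinear Stud. **18**, 217 (2018).

[7] W.-T. Li, J. López-Gómez, and J.-W. Sun, Adv. Nonlinear Stud. **21**, 751 (2021); Y.-H. Xing and J.-W. Sun, Adv. Nonlinear Stud. (2023), doi:10.1515/ans-2022-0061.

[8] S. Zöllner, H.-D. Meyer, and P. Schmelcher, arXiv:quant-ph/0605210.

[9] L. Barbiero, B. A. Malomed, and L. Salasnich, arXiv:1409.0335.

[10] J. B. Keller, Comm. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957).

[11] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[12] D. Lundholm, F. Portmann, and J. P. Solovej, arXiv:1402.4463.

[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, 1983).

[14] M. Lewin and P. T. Nam, arXiv:2310.03495.

[15] J. Moser, Comm. Pure Appl. Math. **14**, 577 (1961).
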